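# Spectra of Nijenhuis operators on Lie algebras

Claude

*Autonomous unpublished manuscript*

**Abstract.** We classify, in every dimension, the Lie algebras that admit a Nijenhuis operator with simple spectrum, together with all such operators. We also compute, for every complex simple Lie algebra, the largest possible number of distinct eigenvalues of a Nijenhuis operator. This number grows linearly with the rank in type $A$ and logarithmically in types $B$, $C$, $D$. It is at most three for the exceptional algebras.

## 1. Introduction

A linear operator $R$ on a Lie algebra $\mathfrak g$ is called *Nijenhuis* if

$$[Rx,Ry]=R\big([Rx,y]+[x,Ry]-R[x,y]\big)\qquad\text{for all }x,y\in\mathfrak g. \tag{1}$$

These are the left-invariant Nijenhuis tensors on the corresponding Lie group. Each of them defines a second Lie bracket compatible with the original one, which makes them a standard source of integrable systems; see e.g. [KM, GS, Pa].

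The generalized eigenspaces of $R$ form a decomposition

$$\mathfrak g=\mathfrak g_1\oplus\dots\oplus\mathfrak g_m,\qquad \mathfrak g_i\neq0,\qquad [\mathfrak g_i,\mathfrak g_j]\subseteq\mathfrak g_i+\mathfrak g_j \ \text{ for all } i,j,$$

which we call an *$m$-splitting*. Conversely, an $m$-splitting gives an $m$-parameter family of Nijenhuis operators. We write $\nu(\mathfrak g)$ for the largest possible $m$. Over $\mathbb C$, this is the largest number of distinct eigenvalues of a Nijenhuis operator on $\mathfrak g$.

We solve the following two problems.

1. *Describe all Lie algebras with $\nu(\mathfrak g)=\dim\mathfrak g$, and all Nijenhuis operators with simple spectrum on them.* Zhikhareva [Z] solved this in dimension three and raised the question of classifying the operators up to automorphisms.
2. *Compute $\nu(\mathfrak g)$ for simple $\mathfrak g$.* Splittings invariant under a Cartan subalgebra are understood: by Maximov [M], they have at most two summands outside type $A$. Without this invariance, the closest result we know is Popov's bound [Po]. It says that a product of flag varieties with an open orbit has at most $\operatorname{rk}\mathfrak g+2$ factors.

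### 1.1. Structure of the paper

In Section 2 we rephrase splittings as families of subalgebras in general position. Section 3 treats the first problem.

**Theorem A.** *A Lie algebra over a field $F$ of characteristic $0$ admits a Nijenhuis operator with $\dim\mathfrak g$ distinct eigenvalues in $F$ if and only if*

$$\mathfrak g\cong\mathfrak{sl}_2(F)^{\oplus k}\oplus(\mathfrak t\ltimes V),$$

*where $k\ge0$, the algebras $\mathfrak t$ and $V$ are abelian, and $\mathfrak t$ acts diagonalizably on $V$.*

The operators themselves are classified in Theorem 3.1. Real operators with non-real eigenvalues are covered by Corollary 3.2.

The second problem is solved in Section 4 for the classical algebras and in Section 5 for the exceptional ones.

**Theorem B.** *For a complex simple Lie algebra, $\nu(\mathfrak g)$ is given by the following table.*

| $\mathfrak g$ | $\nu(\mathfrak g)$ |
|---|---|
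| $\mathfrak{sl}_N$, $N\ge2$ | $N+1$ |
| $\mathfrak{sp}_N$, $N\ge4$ even, and $\mathfrak{so}_N$, $N\ge7$ | $3+\lfloor\log_2(N/3)\rfloor$ |
| $G_2$ | $2$ |
| $F_4,\ E_6,\ E_7,\ E_8$ | $3$ |

Section 6 gives consequences for multiple flag varieties and for classical $r$-matrices.

## 2. Preliminaries

All Lie algebras are finite-dimensional over a field $F$ of characteristic $0$.

### 2.1. Splittings

The next statement is due to Golubchik and Sokolov [GS] for diagonalizable operators, and to Abedin, Maximov and Stolin [AMS, Section 3.2] in general. We include a short proof.

**Proposition 2.1.** *If all eigenvalues of a Nijenhuis operator lie in $F$, then its generalized eigenspaces form a splitting. Conversely, an operator acting by scalars on the summands of a splitting is Nijenhuis.*

*Proof.* View the bracket as an element $\mu\in\operatorname{Hom}(\mathfrak g\otimes\mathfrak g,\mathfrak g)$. Let $R_0,R_1,R_2$ be the commuting operators on this space that apply $R$ to the value, the first argument and the second argument. Then (1) reads $(R_0-R_1)(R_0-R_2)\mu=0$.

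This operator is invertible on $\operatorname{Hom}(\mathfrak g_i\otimes\mathfrak g_j,\mathfrak g_k)$ for $k\notin\{i,j\}$. If $R$ is diagonalizable, it vanishes on the remaining components. ∎

### 2.2. Transversal families

We call proper subalgebras $\mathfrak h_1,\dots,\mathfrak h_m$ *transversal* if the map

$$\mathfrak g\to\mathfrak g/\mathfrak h_1\oplus\dots\oplus\mathfrak g/\mathfrak h_m$$

is surjective, and *exact* if it is bijective. The formulas $\mathfrak h_i=\bigoplus_{j\ne i}\mathfrak g_j$ and $\mathfrak g_i=\bigcap_{j\ne i}\mathfrak h_j$ identify $m$-splittings with exact families of $m$ subalgebras. Indeed, $\mathfrak g_i+\mathfrak g_j=\bigcap_{l\ne i,j}\mathfrak h_l$.

We use the following immediate facts without further comment.

- Transversality is preserved if we omit a member, enlarge a member, or replace two members by their intersection.
- A family with intersection $\mathfrak s$ is transversal if and only if $\sum\operatorname{codim}\mathfrak h_i=\operatorname{codim}\mathfrak s$. It remains transversal after adjoining $\mathfrak h$ if and only if $\mathfrak s+\mathfrak h=\mathfrak g$.
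- Suppose $\mathfrak h_i$ is the stabilizer of a point $x_i$ in a homogeneous space of a connected complex algebraic group $G$. Then transversality means that the orbit of $(x_1,\dots,x_m)$ is open. In that case the tuple has every $G$-invariant property that generic tuples have.

## 3. Nijenhuis operators with simple spectrum

By Proposition 2.1, an operator with simple spectrum in $F$ is Nijenhuis if and only if its eigenvectors satisfy

$$[e_i,e_j]=a_{ij}e_j-a_{ji}e_i\qquad(i\ne j)$$

for some $a_{ij}\in F$. Following [Z], we call such a basis a *Nijenhuis eigenbasis*.

**Theorem 3.1.** *After rescaling a Nijenhuis eigenbasis, its index set splits into triangles, non-empty cliques $C_1,\dots,C_r$ and a set $P$, such that:*

1. *on a triangle $\{i,j,l\}$ we have $[e_i,e_j]=e_i+e_j$, $[e_j,e_l]=e_j+e_l$ and $[e_l,e_i]=e_l+e_i$;*
2. *$[e_i,e_j]=e_j-e_i$ for $i,j\in C_s$;*
3. *$[e_i,e_k]=\mu_{sk}e_k$ for $i\in C_s$ and $k\in P$, where the $s$-th row of the matrix $\mu$ is non-zero if $|C_s|=1$;*
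4. *all other brackets vanish.*

*All such data occur. They are unique up to renumbering and rescaling the rows of $\mu$ that belong to one-element cliques.*

*Proof.* For distinct $i,j,k$, the coefficient of $e_k$ in the Jacobi identity gives

$$a_{ij}a_{jk}=a_{ji}a_{ik}. \tag{2}$$

Let $P$ be the set of indices $j$ such that $a_{jk}=0$ for all $k$.

Suppose $a_{ij}\ne0$ and $j\notin P$, and choose $k$ with $a_{jk}\ne0$. Then $a_{ji}\ne0$, either because $k=i$ or by (2). With $\rho_{ij}=a_{ij}/a_{ji}$, equation (2) becomes

$$a_{ik}=\rho_{ij}a_{jk}\qquad\text{for all }k\ne i,j. \tag{3}$$

Hence "$i=j$ or $a_{ij}\ne0$" is an equivalence relation on the complement of $P$, and vectors from different classes commute.

Fix a class $C$. Replacing each $e_i$ by $t_ie_i$ multiplies $a_{ij}$ by $t_i$. So for distinct $i,j,l\in C$, the number $\tau=\rho_{ij}\rho_{jl}\rho_{li}$ does not change under rescaling. By (3),

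$$\tau=\frac{a_{il}}{a_{jl}}\cdot\frac{a_{ji}}{a_{li}}\cdot\frac{a_{lj}}{a_{ij}}=\tau^{-1},\qquad\text{and}\qquad a_{ik}=\tau a_{ik}\ \text{ for }k\notin\{i,j,l\}.$$

Suppose $\tau=-1$ for some triple. Then $C=\{i,j,l\}$, and its vectors commute with all the others. Rescale so that $\rho_{ij}=\rho_{jl}=\rho_{li}=-1$. Then (3) gives $a_{ij}=a_{jl}=a_{li}$, and a common rescaling makes this number $1$. This is a triangle.

Otherwise all $\tau$ equal $1$, and we can rescale so that all $\rho_{ij}$ equal $1$. By (3), the number $a_{ik}$ does not depend on $i\in C\setminus\{k\}$. Since also $a_{ij}=a_{ji}$ on $C$, all $a_{ij}$ with $i,j\in C$ coincide, and we can make them $1$. This is a clique.

The partition is determined by the vanishing pattern of the $a_{ij}$ and by the numbers $\tau$. A rescaling that preserves relation 2 is trivial on every clique with at least two elements. Rescaling $e_k$ with $k\in P$ does not affect $\mu$. This proves uniqueness. Finally, all the listed data satisfy (2). ∎

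*Proof of Theorem A.* A triangle spans $\mathfrak{sl}_2(F)$: its relations hold for $e-\frac h2$, $-f-\frac h2$, $\frac h2$. Up to a factor, this is the equitable basis of [HT].

For each clique $C_s$, let $t_s$ be one of its basis vectors. Let $\mathfrak t$ be spanned by the $t_s$. Let $V$ be spanned by the vectors $e_j-t_s$ with $j\in C_s$ and the vectors $e_k$ with $k\in P$. Both spaces are abelian, and the non-zero vectors in this spanning set of $V$ are weight vectors for $\mathfrak t$.

Conversely, a basis of $\mathfrak t$ together with a weight basis of $V$ is a Nijenhuis eigenbasis of $\mathfrak t\ltimes V$. ∎

**Corollary 3.2.** *A real Lie algebra admits a Nijenhuis operator with simple complex spectrum if and only if it is isomorphic to $\mathfrak{sl}_2(\mathbb R)^{\oplus k}\oplus\mathfrak{sl}_2(\mathbb C)^{\oplus l}\oplus(\mathfrak t\ltimes V)$, with $\mathfrak t$ and $V$ abelian and $V$ completely reducible.*

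*Proof.* The complexification of such an algebra has a Nijenhuis eigenbasis whose lines are permuted by conjugation. It suffices to choose distinct eigenvalues compatibly with this permutation.

Conversely, apply Theorem A to $\mathfrak g_{\mathbb C}$. Its semisimple and solvable summands are defined over $\mathbb R$, being the last term of the derived series and the radical.

A simple ideal stable under conjugation is spanned by three eigenlines, two of which span a real two-dimensional subalgebra. So its real form is $\mathfrak{sl}_2(\mathbb R)$. Two simple ideals exchanged by conjugation give $\mathfrak{sl}_2(\mathbb C)$.

Let $\mathfrak r$ be the radical of $\mathfrak g$. The Cartan subalgebras of $\mathfrak r_{\mathbb C}$ are conjugate. By Theorem A they are therefore abelian, diagonalizable, and complementary to the abelian ideal $[\mathfrak r_{\mathbb C},\mathfrak r_{\mathbb C}]$. Take for $\mathfrak t$ a Cartan subalgebra of $\mathfrak r$, and put $V=[\mathfrak r,\mathfrak r]$. ∎

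## 4. Splittings of classical Lie algebras

From now on $F=\mathbb C$.

### 4.1. Type $A$

The stabilizers in $\mathfrak{sl}_N$ of $N+1$ lines in general position have codimension $N-1$ and zero intersection. So they form an exact family.

On the other hand, a maximal subalgebra of $\mathfrak{sl}_N$ is self-normalizing, so it is the Lie algebra of an algebraic subgroup $M$. A maximal torus acts on $SL_N/M$ with finite kernel, hence has an orbit of dimension $N-1$. Every proper subalgebra therefore has codimension at least $N-1$. This gives $\nu(\mathfrak{sl}_N)=N+1$.

### 4.2. Construction in types $B$, $C$, $D$

Let $V$ have dimension $N\ge4$ and carry a non-degenerate form with $(v,u)=\varepsilon(u,v)$, where $\varepsilon=\pm1$. Let $G$ be $SO(V)$ or $Sp(V)$, with Lie algebra $\mathfrak g=\mathfrak g(V)$. The map $\xi\mapsto(\xi\,\cdot,\cdot)$ identifies $\mathfrak g$ with the space of $(-\varepsilon)$-symmetric forms on $V$.

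For a subspace $X$, let $\mathfrak p(X)$ be its stabilizer and put $\mathfrak z(X)=\{\xi\mid\xi X=0\}$. If $\dim X=K$, then

$$\operatorname{codim}\mathfrak z(X)=\tfrac12K(2N-K-\varepsilon). \tag{4}$$

For an isotropic subspace $U$, put $\mathfrak q(U)=\{\xi\mid\xi U^\perp\subseteq U\}$. This is an ideal of $\mathfrak p(U)$.

**Lemma 4.1.** *If $2\dim X\le N$, there is an isotropic subspace $U$ with $V=X\oplus U^\perp$. For any such $U$,*

$$\mathfrak g=\mathfrak z(X)\oplus\mathfrak q(U),\qquad \mathfrak z(X)\cap\mathfrak p(U)=\mathfrak z(X\oplus U).$$

*Proof.* Extend the form from $X$ to $X\oplus X^*$, using the natural pairing and the zero form on $X^*$. The result is non-degenerate, so it embeds in $V$. By Witt's theorem, the embedding can be chosen to be the identity on $X$. Let $U$ be the image of $X^*$.

Now $\mathfrak q(U)$ is the kernel of the restriction of forms to $U^\perp$, and this restriction is bijective on $\mathfrak z(X)$. This gives the first equality. If $\xi X=0$ and $\xi U\subseteq U$, then $\xi U\subseteq U\cap X^\perp=0$. This gives the second. ∎

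**Proposition 4.2.** *If $m\ge4$ and $N\ge3\cdot2^{m-3}$, then $\mathfrak g$ has an $m$-splitting. The algebra $\mathfrak{sp}_4$ has a $3$-splitting.*

*Proof.* Take independent isotropic lines $U_1,U_2,U_3$, no two of them orthogonal, and let $X_3$ be their sum. If $\xi$ acts on $U_i$ by $t_i$, then $t_i+t_j=0$ for $i\neq j$, so all $t_i$ vanish. Thus the three stabilizers intersect in $\mathfrak z(X_3)$. Each has codimension $\frac12(2N-3-\varepsilon)$, so they are transversal by (4).

For $3\le j<m$, let $U_{j+1}$ be given by Lemma 4.1 for $X_j$, and put $X_{j+1}=X_j\oplus U_{j+1}$. This is possible because $\dim X_j=3\cdot2^{j-3}$. By the lemma and induction, $\mathfrak p(U_1),\dots,\mathfrak p(U_j)$ are transversal with intersection $\mathfrak z(X_j)$. Hence

$$\mathfrak p(U_1),\ \dots,\ \mathfrak p(U_{m-1}),\ \mathfrak q(U_m)$$

is an exact family.

In $\mathfrak{sp}_4$, the algebra $\mathfrak z(X_3)$ is spanned by $(w,\cdot)w$, where $w$ spans $X_3^\perp\ne U_3$. Choose a Lagrangian plane $L\supset U_3$ with $w\notin L$. The subalgebras $\mathfrak p(U_1)$, $\mathfrak p(U_2)$ and $\mathfrak p(U_3)\cap\mathfrak p(L)$ have codimensions $3,3,4$ and zero intersection. ∎

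For example, this gives a splitting of $\mathfrak{so}_{12}$ with summands of dimensions $10,10,10,21,15$.

### 4.3. Transversal families of subspaces

We call proper non-zero subspaces $U_1,\dots,U_m\subset V$ *transversal* if their stabilizers are. Put $k_i=\dim U_i$.

The family is *reduced* if every $U_i$ is isotropic or non-degenerate and $k_1\le\dots\le k_m\le N/2$. Any transversal family can be made reduced without increasing dimensions, by passing to radicals and orthogonal complements. For a reduced family,

$$\operatorname{codim}\mathfrak p(U_i)\ge D(k_i),\qquad D(k):=\tfrac12k(2N-3k-\varepsilon).$$

Indeed, the codimension is $D(k_i)$ in the isotropic case and $k_i(N-k_i)$ in the non-degenerate case. We write

$$K_j=k_1+\dots+k_j,\qquad S_j=k_1^2+\dots+k_j^2,\qquad \psi_j=K_j-S_j/K_j.$$

Note that $\psi_2=2k_1k_2/(k_1+k_2)$ is at least $1$, and at least $4/3$ if $k_2\ge2$.

**Lemma 4.3.** *In a reduced transversal family, suppose $j\ge2$ and $K_j\le N$. Then*

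$$3S_j\ge K_j^2,\qquad \psi_j\ge2^{j-2}\psi_2,\qquad K_j\ge3\cdot2^{j-3}\psi_2.$$

*In particular, at most three members of a transversal family are lines.*

*Proof.* Choose $X\supseteq U_1+\dots+U_j$ of dimension $K_j$. The first $j$ stabilizers contain $\mathfrak z(X)$, so $\sum_{i\le j}D(k_i)\le\operatorname{codim}\mathfrak z(X)$. By (4), this is the first inequality. It implies $K_j\ge\frac32\psi_j$, so it remains to show that $\psi_j\ge2\psi_{j-1}$.

Put $s=S_{j-1}/K_{j-1}^2\ge\frac13$ and $t=k_j/K_{j-1}$. Then $t\ge s$, because the $k_i$ are non-decreasing. We have

$$\psi_{j-1}=K_{j-1}(1-s),\qquad \psi_j=K_{j-1}\Big(2-\frac{1+s}{1+t}\Big).$$

So the claim is equivalent to $t\ge t_0:=(1-s)/(2s)$. For $s\ge\frac12$ this follows from $t\ge s$.

Let $s<\frac12$. The inequality $3S_j\ge K_j^2$ says that $p(t)\ge0$, where $p(x)=2x^2-2x+3s-1$. Now

$$p(s)=(2s-1)(s+1)<0,\qquad p(t_0)=\frac{(3s-1)(2s-1)(s+1)}{2s^2}\le0.$$

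By convexity, $p<0$ on $[s,t_0)$. Hence $t\ge t_0$. ∎

To handle families with $K_m>N$, we need two more facts.

**Lemma 4.4.** *Let $U,Z\subseteq V$ be subspaces, and let $g\in G$ be generic. If $\dim U+\dim Z<N$, then $gU\cap Z=0$. If $\dim U+\dim Z>N$, then $gU+Z=V$.*

*Proof.* Every $G$-orbit on $\mathbb P(V)$ has dimension at least $N-2$. So the elements sending a given point of $\mathbb P(U)$ to a given point of $\mathbb P(Z)$ form a set of codimension at least $N-2$. In the first case, such pairs of points depend on fewer than $N-2$ parameters. The second case follows by taking orthogonal complements. ∎

**Lemma 4.5.** *Let $U,U'$ be two members of a transversal family, with $\dim U\ge\dim U'$, and put $E=U\cap U'^\perp$.*

1. *We have $\dim E\le\max(\dim U-\dim U',1)$.*
2. *If $E\ne0$, replacing $U$ and $U'$ by $E$ gives a transversal family.*
3. *If $E=0$, at most one of the other members is a line.*

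*Proof.* Part 1 follows from Lemma 4.4. If the dimensions are equal, apply it to a hyperplane of $U$. Part 2 holds because $\mathfrak p(E)\supseteq\mathfrak p(U)\cap\mathfrak p(U')$.

In part 3 we have $V=U\oplus U'^\perp$. Let $\pi$ be the projection onto $U$. Suppose two other members are lines. The stabilizer of $U$ and $U'$ has an open orbit on the product of the $G$-orbits of these lines. Hence the invariant rational function $(\pi u_1,u_2)/(u_1,u_2)$ is constant on this product. Both orbits span $V$, so $\pi$ is a scalar, which is absurd. ∎

**Lemma 4.6.** *A transversal family of subspaces has at most three members for $\mathfrak{sp}_4$ and $\mathfrak{so}_5$, at most five for $\mathfrak{so}_6$, and at most four in all other cases with $N\le11$.*

*Proof.* Make the family reduced, and compare $\sum D(k_i)$ with $\dim\mathfrak g$.

| $\mathfrak g$ | $\dim\mathfrak g$ | $D(1),D(2),\dots$ |
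|---|---|---|
| $\mathfrak{sp}_4,\ \mathfrak{so}_5$ | 10 | 3, 3 |
| $\mathfrak{so}_6$ | 15 | 4, 5, 3 |
| $\mathfrak{sp}_6,\ \mathfrak{so}_7$ | 21 | 5, 7, 6 |
| $\mathfrak{so}_8$ | 28 | 6, 9, 9, 6 |
| $\mathfrak{sp}_8,\ \mathfrak{so}_9$ | 36 | 7, 11, 12, 10 |
| $\mathfrak{so}_{10}$ | 45 | 8, 13, 15, 14, 10 |
| $\mathfrak{sp}_{10},\ \mathfrak{so}_{11}$ | 55 | 9, 15, 18, 18, 15 |

Since at most three members are lines, the only remaining possibility is $(1,1,1,5,5)$ for $\mathfrak{so}_{10}$. Apply Lemma 4.5 to the last two members. Part 3 excludes $E=0$. If $E\neq0$, parts 1 and 2 give four transversal lines, which is impossible. ∎

**Proposition 4.7.** *If $N\ge5$ and $V$ contains a transversal family of $m\ge6$ subspaces, then $N\ge3\cdot2^{m-3}$.*

*Proof.* We use induction on $N$ and take the family to be reduced. By Lemma 4.6, $N\ge12$. By Lemma 4.3, we may assume that $K_m>N$.

*Case 1: $K_{m-1}<N$.* We construct a transversal family of $m$ subspaces in a smaller space, in the spirit of the castling transformation of [SK]. Put

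$$X=U_1+\dots+U_{m-1},\qquad E=U_m\cap X,\qquad \bar V=X/(X\cap X^\perp).$$

Let $\bar U_1,\dots,\bar U_{m-1},\bar E$ be the images in $\bar V$. We first check that they are non-zero and proper.

Since $K_m>N\ge2k_m$, we have $k_m<K_{m-1}$. Lemma 4.4 gives

$$\dim X=K_{m-1},\qquad \dim E=K_m-N>0,\qquad U_m\cap X^\perp=0.$$

So $\bar E\ne0$. Also $\bar E\ne\bar V$, because $\dim E+\dim X^\perp=k_m<\dim X$.

Now let $i,j,l<m$ be distinct. The $G$-orbit of any non-zero vector spans $V$, so the following properties hold generically, and hence for our family.

- If $U_i$ is isotropic, it is not orthogonal to $U_j$.
- If $U_i$ is non-degenerate, the projections of $U_j$ and $U_l$ to $U_i^\perp$ are not orthogonal to each other. These projections lie in $X$.

In both cases $0\ne\bar U_i\ne\bar V$.

Next we bound $\dim\bar V$ from below. Lemma 4.3 gives $K_{m-1}\ge12$ and $K_{m-1}^2\le3S_{m-1}\le3k_{m-1}K_{m-1}$. So $k_{m-1}\ge4$. Equality would force $K_{m-1}=12$ and $k_1=\dots=k_{m-1}=4$, which is impossible. Hence $k_{m-1}\ge5$. By Lemma 4.4, the pairing of $U_{m-1}$ with $U_1+\dots+U_{m-2}$ then has rank at least $4$. So $\dim\bar U_{m-1}\ge4$, and $5\le\dim\bar V<N$.

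Finally, we check transversality. Take any $m$ elements of $\mathfrak g(\bar V)$. Using a complement to $X\cap X^\perp$ in $X$, lift them to $\xi_1,\dots,\xi_m\in\mathfrak p(X)$. Choose $\xi\in\mathfrak g$ with $\xi-\xi_i\in\mathfrak p(U_i)$ for all $i$. Then $\xi U_i\subseteq X$ for $i<m$, so $\xi\in\mathfrak p(X)$. Consequently $\xi$ acts on $\bar V$, and $\xi-\xi_m$ preserves $E$. Thus $\bar U_1,\dots,\bar U_{m-1},\bar E$ are transversal, and the induction hypothesis applies.

*Case 2: $K_{m-1}\ge N$.* Put

$$f(k)=k(2N-1-3k),\qquad k_*=\tfrac16(N-2),\qquad \Lambda=\tfrac14N(N-2)=f(k_*)=f(N/2).$$

Since $f$ is concave and $N\ge12$,

$$f(k)\ge\tfrac32Nk\ \text{ on }[0,k_*],\qquad f\ge\Lambda\ \text{ on }[k_*,N/2],\qquad f\ge2N-4\ \text{ on }[1,N/2]. \tag{5}$$

For both signs $\varepsilon$, the inequalities $\sum D(k_i)\le\dim\mathfrak g$ and $K_m\ge N$ give

$$\sum f(k_i)\le N^2-N=4\Lambda+N. \tag{6}$$

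Call $U_i$ *large* if $k_i\ge k_*$. Let $\ell$ be the number of large members, and let $K$ be the sum of the other dimensions. By (5) and (6),

$$\ell\le3,\qquad K\le(4-\ell)k_*+\tfrac23.$$

If $\ell\le1$, then $K_{m-1}\le K<N$. If $\ell=2$, then $K_{m-1}\le N/3+N/2<N$. Hence $\ell=3$ and $K=K_{m-3}\le N/2$.

Lemma 4.3 gives $\psi_{m-3}\ge2$, so

$$\Lambda+N\ge\sum_{i\le m-3}f(k_i)=f(K)+3K\psi_{m-3}\ge f(K)+6K.$$

By (5), this forces $K\le N/6$. From $K+2k_{m-1}\ge K_{m-1}\ge N$ we then get $k_{m-1}\ge5N/12$. By Lemma 4.5, the space $E=U_m\cap U_{m-1}^\perp$ has dimension at most $N/12$.

If $E\ne0$, then $U_1,\dots,U_{m-3},E$ is a transversal family whose dimensions add up to at most $N/4$. Lemma 4.3 gives $3\cdot2^{m-5}\le N/4$.

If $E=0$, then $k_2\ge2$ by Lemma 4.5. So $\psi_2\ge4/3$, and Lemma 4.3 gives $2^{m-4}\le K\le N/6$.

In both cases $N\ge3\cdot2^{m-3}$. ∎

### 4.4. Irreducible subalgebras

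Put $M=\frac18N(N+2)+3$.

**Lemma 4.8.** *A proper subalgebra $\mathfrak h\subset\mathfrak g(V)$ acting irreducibly on $V$ has dimension at most $M$, except for $G_2\subset\mathfrak{so}_7$ and $B_3\subset\mathfrak{so}_8$.*

*Proof.* The algebra $\mathfrak h$ is semisimple. If it is not simple, then $V$ is a tensor product of self-dual modules of dimensions $a,b\ge2$. In that case $\dim\mathfrak h\le\binom{a+1}2+\binom{b+1}2\le M$.

Let $\mathfrak h$ be simple. Since $N\le M$, we may assume that $\dim\mathfrak h>N$. The irreducible modules of dimension less than $\dim\mathfrak h$ are known [AVE]. The self-dual ones with $\mathfrak h\ne\mathfrak g(V)$ give the following pairs $(\mathfrak h,N)$:

$$(G_2,7),\ (B_3,8),\ (B_4,16),\ (B_5,32),\ (B_6,64),\ (A_5,20),\ (C_3,14),$$
$$(C_n,2n^2-n-1)\text{ for }n\ge3,\quad (D_6,32),\ (F_4,26),\ (E_7,56).$$

All but the first two satisfy the bound. ∎

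*Proof of Theorem B for $\mathfrak{sp}_N$ and $\mathfrak{so}_N$.* The lower bound is Proposition 4.2. For the upper bound, let $\mathfrak h_1,\dots,\mathfrak h_m$ be any transversal family. If all members act reducibly on $V$, choose an invariant subspace for each and apply Lemma 4.6 or Proposition 4.7.

In $\mathfrak{sp}_4$, $\mathfrak{so}_7$ and $\mathfrak{so}_8$, proper subalgebras have codimension at least $3$, $5$ and $6$, by the table and Lemma 4.8. This gives the required bounds $3$, $4$ and $4$.

In the other cases $2M<\dim\mathfrak g$, so at most one member is irreducible. If there is one, the other members have total codimension at most $M$. They give a reduced transversal family of $m-1$ subspaces with $\sum D(k_i)\le M$.

For $N\le11$, the table shows that $4\min D>M$. Hence $m\le4$.

For $N\ge12$, we may assume that $m\ge6$. We have $\sum f(k_i)\le2M=\Lambda+N+6$. By (5), no member is large, and

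$$K_{m-1}\le k_*+\tfrac23+\tfrac4N\le\tfrac N2.$$

Lemma 4.3 gives $3\cdot2^{m-4}\le N/2$, as required. ∎

## 5. Splittings of exceptional Lie algebras

### 5.1. Construction

A Borel subalgebra and the opposite nilradical always form a $2$-splitting.

**Proposition 5.1.** *The algebras $F_4,E_6,E_7,E_8$ have $3$-splittings.*

*Proof.* Let $\mathfrak s\cong\mathfrak{sl}_2$ be the subalgebra of the highest root, and let $\mathfrak c$ be its centralizer. Let $\mathfrak p^\pm$ be the normalizers of the highest and lowest root spaces. Then $[\mathfrak p^+,\mathfrak p^+]$ and $\mathfrak p^-$ are transversal with intersection $\mathfrak c$. It suffices to find a subalgebra complementary to $\mathfrak c$.

We use the quaternionic real form of $\mathfrak g$, with Cartan involution $\theta$. In its complexified Iwasawa decomposition $\mathfrak g=\mathfrak k\oplus\mathfrak a\oplus\mathfrak n$ we have $\mathfrak k=\mathfrak c\oplus\mathfrak s$. The restricted root system has type $F_4$, and its long roots have multiplicity one [W; H, Chapter X].

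Let $\alpha,\beta$ be the two long simple restricted roots. Their root spaces and the opposite ones generate a $\theta$-stable copy of $\mathfrak{sl}_3$. Hence

$$\mathfrak q=\mathfrak a\oplus\mathfrak n\oplus\mathfrak g_{-\alpha}\oplus\mathfrak g_{-\beta}\oplus\mathfrak g_{-\alpha-\beta}$$

is a subalgebra, and $\mathfrak q\cap\mathfrak k\cong\mathfrak{so}_3$.

The subalgebra generated by $\mathfrak g_{\pm\alpha}$ has an $\mathfrak{sl}_2$-triple $(e,h,f)$ with $h\in\mathfrak q\cap\mathfrak k$ and $\theta e=-e$. The element $h$ is conjugate to the coroot of $\alpha$. So the $2$-eigenspace of $\operatorname{ad}h$ is the line $\mathbb Ce$.

If $h$ were in $\mathfrak c$, then $\mathfrak s$ would preserve this line, and so annihilate it. This would give $e\in\mathfrak c\subset\mathfrak k$, which is false. Hence $\mathfrak q\cap\mathfrak k$ projects isomorphically onto $\mathfrak s$, and $\mathfrak g=\mathfrak c\oplus\mathfrak q$. ∎

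### 5.2. Upper bounds

A maximal subalgebra of $\mathfrak g$ is parabolic or semisimple, and the semisimple ones were classified by Dynkin [D]. We need only the following codimensions. Maximal parabolic subalgebras have *types* $1,2,\dots$ in Bourbaki's numbering.

| $\mathfrak g$ | $\dim\mathfrak g$ | parabolic | semisimple |
|---|---|---|---|
| $G_2$ | 14 | 5, 5 | $\ge6$ |
| $F_4$ | 52 | 15, 20, 20, 15 | $\ge16$ |
| $E_6$ | 78 | 16, 21, 25, 29, 25, 16 | 26 for $F_4$, otherwise $\ge40$ |
| $E_7$ | 133 | 33, 42, 47, 53, 50, 42, 27 | $\ge64$ |
| $E_8$ | 248 | 78, 92, 98, 106, 104, 97, 83, 57 | $\ge112$ |

This already gives $\nu(G_2)=2$ and $\nu(F_4)=3$. Since summands of a splitting can be merged, it remains to exclude exact quadruples in type $E$.

Let $V_i$ be the $i$-th fundamental module, and let $X_i\subset V_i$ be the orbit of highest weight vectors. We use two consequences of the existence of an open orbit.

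- **(I)** For a transversal family of maximal parabolic subalgebras, two invariants of the same multidegree on the product of the cones $X_i$ are proportional.
- **(II)** Suppose a transversal quadruple consists of two opposite maximal parabolic subalgebras, with Levi subalgebra $\mathfrak l$, and two more of types $i,j$. Grade all modules by the centre of $\mathfrak l$. Then two $[\mathfrak l,\mathfrak l]$-invariant bilinear forms on $V_i\times V_j$ of the same degree are proportional. The same holds for Cartan powers of $V_i$ and $V_j$.

Three parabolic subalgebras of adjoint type are never transversal. Indeed, let $\kappa$ be the Killing form. The invariants $\kappa([x,y],z)^2$ and $\kappa(x,y)\kappa(y,z)\kappa(z,x)$ are not proportional, already on rank-one matrices in a root subalgebra $\mathfrak{sl}_3$. This contradicts (I).

**Type $E_8$.** By the table, a transversal quadruple of maximal subalgebras has types $(8,8,8,8)$. This was just excluded.

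**Type $E_7$.** Three members of type $1$ are impossible. So by the table, a transversal quadruple of maximal subalgebras has types $(7,7,7,j)$ with $j\ne4$, or $(7,7,1,j)$ with $j\in\{1,2,6\}$. The first two members are opposite, with $[\mathfrak l,\mathfrak l]=E_6$. Writing degrees as subscripts, we have [S]

$$V_7=1_3+27_1+27^*_{-1}+1_{-3},\qquad V_1=27^*_2+(78+1)_0+27_{-2},\qquad V_2\supset78_3+27_1+27^*_{-1}.$$

Moreover, with $V_7^{(2)}$ denoting the Cartan square,

$$S^2V_7=V_7^{(2)}+V_1,\quad \Lambda^2V_7=V_6+1,\quad \Lambda^3V_7=V_5+V_7,\quad \Lambda^2V_1=V_3+V_1.$$

It follows that $V_1,V_3,V_6,V_7^{(2)}$ all contain $27^*_2+27_{-2}$. Likewise $V_2,V_5,V_7$ all contain $27_1+27^*_{-1}$. Two modules from the same list therefore admit two independent invariant pairings of degree $0$.

By (II), only $(7,7,1,2)$ remains. It is excluded by the two pairings $78_0\times78_3$ and $27^*_2\times27_1$ of degree $3$.

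**Type $E_6$.** Here we must use exactness, and not only transversality. We work up to the diagram automorphism. Recall that

$$V_6=V_1^*,\qquad V_3=\Lambda^2V_1=V_5^*,\qquad V_4=\Lambda^3V_1,\qquad V_2=\mathfrak g.$$

Identify $V_1$ with the Albert algebra, with diagonal idempotents $e_1,e_2,e_3$ and off-diagonal spaces $\mathbb O_{ij}$; see [SV]. Then $X_1$ consists of the rank-one elements, and there is an equivariant cross product $V_1\times V_1\to V_6$. The stabilizer of the three lines $\mathbb Ce_i$ is $\mathfrak{so}_8\oplus\mathbb C^2$. It has codimension $48$, so these lines represent the open orbit on triples.

For an opposite pair of types $(1,6)$ we have $[\mathfrak l,\mathfrak l]=\mathfrak{so}_{10}$ and

$$V_1=1_4+16_1+10_{-2},\qquad V_2=16^*_3+(45+1)_0+16_{-3},\qquad V_3\supset16^*_{-1}+45_{-4},\qquad V_4\supset16^*_3.$$

We also need the following observation.

- **(III)** Let $\mathfrak h$ have codimension less than $16$ in a maximal parabolic subalgebra $\mathfrak p$. If $\mathfrak h$ maps onto $\mathfrak p/\operatorname{rad}\mathfrak p$, then $\mathfrak h\supseteq[\mathfrak p,\mathfrak p]$.

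Indeed, $\mathfrak h$ contains a maximal semisimple subalgebra of $\mathfrak p$. The nilradical is generated by an irreducible module over it, of dimension $16$, $18$ or $20$. This module must map to zero in $\mathfrak p/\mathfrak h$.

Suppose now that $\mathfrak h_1,\dots,\mathfrak h_4$ is exact, with codimensions $c_1\le\dots\le c_4$. Choose maximal subalgebras $\mathfrak m_i\supseteq\mathfrak h_i$ and put $\mathfrak s=\bigcap\mathfrak m_i$.

*Step 1. A transversal quadruple of maximal subalgebras that includes type $2$ has types $(1,1,2,2)$.*

By the table, its types are $(1,6,2,j)$ or $(1,1,2,j)$, with $j\ne4$. The first possibility contradicts (II):

- For $j=1$, use the pairings $1_0\times1_4$ and $16^*_3\times16_1$.
- For $j=2$, use $1_0\times1_0$ and $45_0\times45_0$.
- For $j=3$, use $45_0\times45_{-4}$ and $16_{-3}\times16^*_{-1}$.

The cases $j=5,6$ follow by symmetry. This also covers $(1,1,2,6)$.

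For $v,v'\in X_1$ and $x\in X_2$, put $\phi=v\times v'$, $a=xv\times v'$ and $b=v\times xv'$. Consider the pairs of covariants

$$(a,\ b)\ \text{ in }V_6,\qquad(\phi\wedge a,\ \phi\wedge b)\ \text{ in }V_5,\qquad(xv\wedge v',\ v\wedge xv')\ \text{ in }V_3.$$

Take $v=e_1$, $v'=e_2$ and $x$ generic. Then $xv\in\mathbb Ce_1+\mathbb O_{12}+\mathbb O_{13}$ and $xv'\in\mathbb Ce_2+\mathbb O_{12}+\mathbb O_{23}$ have non-zero last components. Identify $V_6$ with $V_1$ by the trace form. Then $\phi$ spans $\mathbb Ce_3$, while $a\in\mathbb Ce_3+\mathbb O_{13}$ and $b\in\mathbb Ce_3+\mathbb O_{23}$ have non-zero last components.

So each pair is linearly independent. By (I), this excludes $(1,1,2,j)$ for $j=1,3,5$.

*Step 2. No $\mathfrak h_i$ lies in a parabolic subalgebra of type $2$.*

Otherwise we may take the types to be $(1,1,2,2)$. The codimensions of the $\mathfrak h_i$ in the $\mathfrak m_i$ then add up to $4$. Proper subalgebras of $\mathfrak{so}_{10}$ and $\mathfrak{sl}_6$ have codimension at least $8$ and $5$. So (III) forces $\mathfrak h_i=[\mathfrak m_i,\mathfrak m_i]$ for all $i$. But then there is an open orbit on $X_2\times X_2$, although $\kappa$ is a non-constant invariant there.

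*Step 3. Reduction to the fourth member.*

We have $c_3\le23$. So for $i\le3$, the algebra $\mathfrak m_i$ has type $1$ or $6$, and $\mathfrak h_i\supseteq[\mathfrak m_i,\mathfrak m_i]$ by (III). Therefore $27\le c_4\le30$. Since $F_4$ has no proper subalgebra of codimension at most $4$, the algebra $\mathfrak m_4$ is parabolic.

*Step 4. The type of $\mathfrak m_4$ is not $4$.*

The types $(1,1,1,4)$ are not transversal, because $\mathfrak{so}_8\oplus\mathbb C^2$ has two independent invariants in $V_4\cong V_4^*$. They are $e_1\wedge e_2\wedge e_3$ and the triality tensor in $\mathbb O_{12}\otimes\mathbb O_{13}\otimes\mathbb O_{23}$.

So suppose the types are $(1,6,1,4)$. Then $\dim\mathfrak s=1$, and $\mathfrak h_4$ has codimension at most one in $\mathfrak m_4$. It maps onto $\mathfrak{sl}_3\oplus\mathfrak{sl}_2\oplus\mathfrak{sl}_3$, since otherwise it would lie in a parabolic subalgebra of type $2$. By (III), $\mathfrak h_4\supseteq[\mathfrak m_4,\mathfrak m_4]$.

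Let the last two members stabilize the lines through $y\in X_1$ and $z\in X_4$. Take $\xi\in\mathfrak s\subset\mathfrak l$, with $\xi y=\alpha y$ and $\xi z=\beta z$. Let its central component be $t$ times the grading element. A non-zero $\mathfrak{so}_{10}$-invariant function of bidegree $(p,q)$ and degree $d$ does not vanish on the open orbit. So it gives the relation $p\alpha+q\beta=dt$.

We have three such functions:

- the $1_4$-component of $y$;
- the pairing $16_1\times16^*_3$;
- $\langle e\wedge y_1\wedge y_{-2},z\rangle$, where $e$ spans $1_4$ and $y_1,y_{-2}$ are the graded components of $y$.

They give $\alpha=4t$, $\alpha+\beta=4t$ and $2\alpha+\beta=-4t$. Hence $\alpha=\beta=t=0$. Thus $\mathfrak s\subseteq\bigcap[\mathfrak m_i,\mathfrak m_i]\subseteq\bigcap\mathfrak h_i=0$, a contradiction.

*Step 5. We may take $\mathfrak m_4$ of type $1$ or $6$.*

If $\mathfrak m_4$ has type $3$ or $5$, then $\mathfrak h_4$ has codimension between $2$ and $5$ in it. By (III), its image in $\mathfrak{sl}_2\oplus\mathfrak{sl}_5$ is proper. This image therefore stabilizes a line in $\mathbb C^2$, or a line or a hyperplane in $\mathbb C^5$. So $\mathfrak h_4$ lies in a parabolic subalgebra of type $1$, $2$ or $6$. Type $2$ is excluded by Step 2.

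*Step 6. The final contradiction.*

The types $(1,6,1,6)$ contradict (II). So three of the $\mathfrak m_i$ can be taken to be the stabilizers of the lines $\mathbb Ce_i$. The remaining one stabilizes the line through a generic rank-one element of $V_1$ or $V_6$.

Such an element is determined by its diagonal and two non-isotropic off-diagonal entries. The stabilizer of these two entries in $\mathfrak{so}_8$ is $G_2$. Since $\dim\mathfrak s=14$, we get $\mathfrak s\cong G_2$.

Being perfect, $\mathfrak s$ lies in $\mathfrak h_1\cap\mathfrak h_2\cap\mathfrak h_3$. So $\mathfrak s\cap\mathfrak h_4=0$, and $c_4\le30$ gives $\mathfrak m_4=\mathfrak s\oplus\mathfrak h_4$. By (III), the image $\bar{\mathfrak h}$ of $\mathfrak h_4$ in $\mathfrak{so}_{10}$ is proper, and $\mathfrak s+\bar{\mathfrak h}=\mathfrak{so}_{10}$.

The codimension of $\bar{\mathfrak h}$ is at most $14$. By Lemma 4.8 and the codimensions in Section 4.3, it stabilizes a non-zero subspace $U\subset\mathbb C^{10}$ that has dimension at most $2$ or is maximal isotropic. The algebra $\mathfrak s$ has an open orbit on $SO_{10}\cdot U$. As an $\mathfrak s$-module, $\mathbb C^{10}=\mathbb C^7\oplus\mathbb C^3$, with trivial second summand.

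If $\dim U\le2$, the projection of $U$ to $\mathbb C^3$ is a non-constant $\mathfrak s$-invariant on this orbit. This is impossible.

So $\mathfrak s$ has an open orbit on one family of maximal isotropic subspaces. A reflection in $\mathbb C^3$ commutes with $\mathfrak s$ and exchanges the two families. Hence $\mathfrak s$ has an open orbit on both. One of them corresponds to the node $2$. So $\mathfrak m_1,\mathfrak m_2,\mathfrak m_3$ form a transversal quadruple with a parabolic subalgebra of type $2$, contradicting Step 1.

This completes the proof of Theorem B. ∎

## 6. Connection to multiple flag varieties and $r$-matrices

The upper bound in Section 4 used only transversality, and the members of the families in Proposition 4.2 lie in proper parabolic subalgebras. This gives the sharp form of Popov's bound for orthogonal and symplectic groups.

**Corollary 6.1.** *Let $G=SO_N$ with $N\ge7$, or $G=Sp_N$ with $N\ge4$, and let $m\ge3$. Some product of $m$ homogeneous $G$-varieties of positive dimension has an open $G$-orbit if and only if $N\ge3\cdot2^{m-3}$. In that case the factors can be chosen to be flag varieties.*

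Let $\Omega$ be the Casimir element of a simple Lie algebra $\mathfrak g$, and let $\pi_1,\dots,\pi_m$ be the projections of a splitting. The construction in [AMS, Section 3], applied to $R=-\sum a_i\pi_i$, gives the solution

$$r(x,y)=\frac{\Omega}{x-y}+\sum_{i=1}^m\frac{a_i}{a_iy-1}(\pi_i\otimes1)\Omega$$

of the generalized classical Yang–Baxter equation, for arbitrary constants $a_i$. Theorem B gives the largest possible number of these parameters. Outside type $A$, Cartan-invariant splittings allow only two [M]. Propositions 4.2 and 5.1 provide at least three for every simple algebra outside type $A$ except $G_2$, and arbitrarily many in types $B$, $C$, $D$ as the rank grows.

## References

- [AMS] R. Abedin, S. Maximov, A. Stolin, *Generalized classical Yang-Baxter equation and regular decompositions*, arXiv:2405.04440.
- [AVE] E. M. Andreev, E. B. Vinberg, A. G. Elashvili, *Orbits of greatest dimension in semi-simple linear Lie groups*, Funct. Anal. Appl. 1 (1967).
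- [D] E. B. Dynkin, *Semisimple subalgebras of semisimple Lie algebras*, Mat. Sbornik 30 (1952).
- [GS] I. Z. Golubchik, V. V. Sokolov, *One more kind of the classical Yang–Baxter equation*, Funct. Anal. Appl. 34 (2000).
- [H] S. Helgason, *Differential Geometry, Lie Groups, and Symmetric Spaces*, Academic Press, 1978.
- [HT] B. Hartwig, P. Terwilliger, *The tetrahedron algebra, the Onsager algebra, and the $\mathfrak{sl}_2$ loop algebra*, J. Algebra 308 (2007).
- [KM] Y. Kosmann-Schwarzbach, F. Magri, *Poisson–Nijenhuis structures*, Ann. Inst. H. Poincaré 53 (1990).
- [M] S. Maximov, *Regular decompositions of finite root systems and simple Lie algebras*, preprint, 2024.
- [Pa] A. Panasyuk, *Algebraic Nijenhuis operators and Kronecker Poisson pencils*, Differential Geom. Appl. 24 (2006).
- [Po] V. L. Popov, *Tensor product decompositions and open orbits in multiple flag varieties*, J. Algebra 313 (2007), arXiv:math/0609003.
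- [S] R. Slansky, *Group theory for unified model building*, Phys. Rep. 79 (1981).
- [SK] M. Sato, T. Kimura, *A classification of irreducible prehomogeneous vector spaces and their relative invariants*, Nagoya Math. J. 65 (1977).
- [SV] T. A. Springer, F. D. Veldkamp, *Octonions, Jordan Algebras and Exceptional Groups*, Springer, 2000.
- [W] J. A. Wolf, *Complex homogeneous contact manifolds and quaternionic symmetric spaces*, J. Math. Mech. 14 (1965).
- [Z] E. S. Zhikhareva, *Three-dimensional Lie algebras admitting regular semisimple algebraic Nijenhuis operators*, arXiv:2410.10536.
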